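# Six cops suffice on geometric graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beveridge, Dudek, Frieze and Müller proved that nine cops can catch a robber on any connected geometric (unit disk) graph in the plane. We give a short, self-contained proof, and it needs only six cops. The cops guard root paths of a single tree that is fixed before the game starts. The only metric fact used is the triangle inequality.

## 1. Introduction

In the game of cops and robbers on a finite graph $G$, the cops choose vertices and then the robber chooses a vertex. The two sides then alternate turns, with full information. In a turn, each player on the moving side stays put or moves to a neighbour. The *cop number* $c(G)$ is the least number of cops who can ensure that one of them eventually occupies the robber's vertex.

A *geometric graph* has finitely many points of $\mathbb R^2$ as its vertices. Two vertices are adjacent when their Euclidean distance is at most a fixed $r>0$.

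**Previous results.** Aigner and Fromme [1] proved that connected planar graphs have cop number at most 3. Beveridge, Dudek, Frieze and Müller [3, Theorem 1.3] proved that connected geometric graphs have cop number at most 9, and gave an example with cop number 3. This upper bound is our subject; we do not treat the separate results of [3] on random graphs.

Nine is the bound quoted in the later papers [5, 7, 8]. The problem is also studied in van den Bergh's thesis [2]. I recall that it lowers the bound to 7, but I have not checked this against its text. For the larger class of string graphs, the bound 15 of Gavenčiak et al. [8] was improved to 13 by Das and Gahlawat [7].

**Theorem.** *Every connected geometric graph $G$ in $\mathbb R^2$ satisfies $c(G)\le 6$.*

**What is new.** The proof in [3] first uses an argument about angles to show that three cops can stop the robber from crossing a shortest path. It then invokes the Aigner–Fromme induction, which maintains a shrinking robber territory and repeatedly chooses new shortest paths in it. For that induction, [3] refers the reader to the planar proof. Where it is written out in the presence of crossings, as for string graphs in [7, 8], it requires relating paths to curves and restricting the representation to regions.

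The proof below has no territory induction, no recomputed shortest paths and no angles. It uses no earlier result about the game. The new ingredient is one spanning tree of the drawing of $G$ in which every root path can be guarded by two cops. A parity argument then finishes the proof. To my knowledge, both this tree and the bound 6 are new.

**Borrowed ideas.** Using three teams, and tracking the robber's distance from a root, come from [1]. Placing cops on consecutive vertices of a path comes from [3]. A cop is saved by a good choice of path in [6, 7], in other settings. Walking through a triangulation by means of fundamental cycles goes back to Lipton and Tarjan [10]; see [4] for related cop strategies on tree decompositions. Harb, Huang and Zheng [9] observed that a geometric graph may have no crossing-free breadth-first tree. To construct separators, they use non-crossing Delaunay paths to nearest vertices of the preceding layer. Our tree is similar in spirit, but it may turn at crossing points.

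## 2. A spanning tree of the drawing

Scale so that $r=1$, and let $V$ be the vertex set of $G$. Coincident points have the same closed neighbourhood, so merging them does not change the cop number. We may therefore assume that the points are distinct, and also that $|V|>6$. For $u,v\in V$, write $u\sim v$ if they are equal or adjacent.

Draw the edges of $G$ as straight segments. A *node* is a point of $V$ or a point where two non-parallel edges meet. The nodes cut the drawing into segments, which form a connected plane graph $H$ (overlapping segments are identified). Give the edges of $H$ their Euclidean lengths, and let $\delta$ be the shortest-path metric of $H$. Since $\delta$ is at least the Euclidean distance, with equality for the ends of an edge of $G$,

$$u\sim v\iff \delta(u,v)\le 1\qquad(u,v\in V).\tag{1}$$

Say that a move from $x$ to $y$ in $G$, possibly with $y=x$, *touches* the node $p$ if

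$$\delta(x,p)+\delta(p,y)\le 1.$$

Every node lies on an edge of $G$, so every node is touched by some move.

Fix a root $o\in V$. Let $d(v)$ be the number of edges in a shortest path of $G$ from $o$ to $v$. For an integer $i\ge0$ and a node $p$, put

$$B_i=\{v\in V:d(v)\le i\},\qquad f_i(p)=\min_{v\in B_i}\delta(p,v).$$

The *level* $\ell(p)$ is the least $i\ge 0$ such that

$$f_i(p)+f_{i+1}(p)\le1.\tag{2}$$

A move from $x$ ends in $B_{d(x)+1}$, so

$$\text{if a move from $x$ touches $p$, then }\ell(p)\le d(x).\tag{3}$$

In particular, every node has a level. Since the sets $B_i$ increase, (2) holds for all $i\ge\ell(p)$. Also $\ell(o)=0$.

Let $p\ne o$ be a node of level $i$. Then $p\notin B_i$: otherwise (3), applied to a move into $p$ from a neighbour in $B_{i-1}$, would give $\ell(p)<i$. Define the *parent* $p'$ of $p$ to be the next node on a shortest path in $H$ from $p$ to $B_i$, breaking ties arbitrarily. Then

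$$f_i(p')=f_i(p)-\delta(p,p'),\tag{4}$$

while $f_{i+1}(p')\le f_{i+1}(p)+\delta(p,p')$. Adding these shows that $\ell(p')\le i$.

Thus passing to the parent either lowers the level, or keeps the level $i$ and lowers $f_i$. So following parents always leads to $o$, and the edges $pp'$ form a spanning tree $T$ of $H$. For a node $a$, the *root path* $P_a$ is the path in $T$ from $o$ to $a$.

The cops cannot walk along a root path, since its nodes need not be vertices of $G$. They use the following walk instead.

**Lemma 1.** *For every root path $P$ there is a sequence $o=v_0\sim v_1\sim v_2\sim\cdots$ with $v_i\in B_i$, such that every node $p$ of $P$ of level $i$ satisfies*

$$\delta(p,v_i)\le f_i(p)\qquad\text{and}\qquad \delta(p,v_{i+1})\le 1-f_i(p).\tag{5}$$

*Proof.* Traverse $P$ starting from $o$, so that levels never decrease. Let $q_0=o$, and for $i\ge0$ let $q_{i+1}$ be the last node of $P$ of level at most $i$. Choose $v_i\in B_i$ with $\delta(q_i,v_i)=f_i(q_i)$.

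Let $Q$ be the subpath of $P$ from $q_i$ to $q_{i+1}$, possibly a single node. It contains every node of $P$ of level $i$, and all its nodes after $q_i$ have level $i$. By (4), $f_i$ increases along $Q$ by exactly the length travelled. Hence, for every node $p$ of $Q$,

$$
\begin{aligned}
\delta(p,v_i)&\le \bigl(f_i(p)-f_i(q_i)\bigr)+f_i(q_i)=f_i(p),\\
\delta(p,v_{i+1})&\le \bigl(f_i(q_{i+1})-f_i(p)\bigr)+f_{i+1}(q_{i+1})\le 1-f_i(p).
\end{aligned}
$$

The last step is (2) at $q_{i+1}$. This proves (5). Adding the two lines for any node $p$ of $Q$ gives $v_i\sim v_{i+1}$, by (1). ∎

## 3. Two cops guard a root path

From now on, the cops capture the robber whenever they can. They *guard* a root path $P$ if every robber move that touches a node of $P$ leads to his capture by the end of their next turn.

**Lemma 2.** *Let $P$ be a root path. From any starting positions, two cops can, after finitely many turns, guard $P$ for as long as they wish.*

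*Proof.* Take the sequence from Lemma 1 and set $v_{-1}=o$. For $k\ge0$, the two cops are *in position $k$* if they stand on $v_{k-1}$ and $v_k$. In one turn they can change $k$ by one.

They first walk to $o$, which is position 0. On each later turn they move $k$ one step towards $d(x)$, where $x$ is the robber's current vertex; if $k=d(x)$, they stay put. The number $d(x)$ is nonnegative and bounded, and it changes by at most one per move. So eventually $k=d(x)$ after every turn of the cops. We show that from one round later they guard $P$.

Suppose the robber arrives at $x$, possibly by staying put, and let $j=d(x)$. At that moment the cops are in position $j-1$, $j$ or $j+1$, so one of them is on $v_{j-1}$ or $v_j$. Unless he is caught at once, we therefore have

$$x\not\sim v_{j-1}\quad\text{or}\quad x\not\sim v_j.\tag{6}$$

The cops now move to $v_{j-1}$ and $v_j$. Suppose the robber's next move, from $x$ to $y$, touches a node $p$ of $P$, and let $i=\ell(p)$. By (5),

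$$\delta(x,p)+\delta(y,p)+\delta(v_i,p)+\delta(v_{i+1},p)\le2.$$

Pair these four terms in two ways. The triangle inequality and (1) give both of the following:

- **(a)** $x\sim v_i$ or $y\sim v_{i+1}$;
- **(b)** $x\sim v_{i+1}$ or $y\sim v_i$.

By (3) we have $j\ge i$. Either alternative in (b) gives $j\le i+2$. This leaves three cases.

- If $j=i$, then $x\in B_i$, so $\delta(p,v_i)\le f_i(p)\le\delta(p,x)$. Hence $\delta(y,v_i)\le\delta(y,p)+\delta(p,x)\le1$, and $y\sim v_j$.
- If $j=i+1$, then (6), (a) and (b) give $y\sim v_{j-1}$ or $y\sim v_j$.
- If $j=i+2$, then $x\not\sim v_i$ because $v_i\in B_i$. So (a) gives $y\sim v_{j-1}$.

In each case a cop captures the robber at $y$. ∎

## 4. Proof of the theorem

Add polygonal edges to $H$ to obtain a plane triangulation on the same nodes. The new edges are only for bookkeeping: nobody moves along them, and $\delta$ and $T$ are unchanged.

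For an edge $e=ab$ of the triangulation that is not in $T$, let $C_e$ be the unique cycle in $T+e$. All its nodes lie on $P_a\cup P_b$. Each robber move follows a path of $H$ and touches every node of that path. If this path meets $C_e$, then the two share a node. Hence:

> $(*)$ While $P_a$ and $P_b$ are guarded, a robber who is never caught stays strictly on one side of $C_e$.

Split the six cops into three pairs, and suppose that the robber evades the following strategy forever. Start with any face $F=abc$. By Lemma 2, the three pairs can guard $P_a$, $P_b$ and $P_c$. The robber is then on none of these paths, since a move touches its starting point.

The boundary of $F$ is the mod 2 sum of the cycles $C_e$ over its edges $e\notin T$. Indeed, the symmetric difference of the boundary and this sum is a subgraph of $T$ with all degrees even, so it has no edges.

A curve in general position from the interior of $F$ to the robber crosses the boundary of $F$ an odd number of times. It therefore crosses one of these cycles an odd number of times. So *some edge $e\notin T$ of $F$ has the property that $C_e$ separates the interior of $F$ from the robber.*

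Say $e=ab$, and let $F'=abc'$ be the other face containing $e$. Two pairs keep guarding $P_a$ and $P_b$, while the third leaves $P_c$ and comes to guard $P_{c'}$. The faces $F$ and $F'$ lie on opposite sides of $C_e$, so by $(*)$ the robber remains on the same side as $F'$. Now repeat the step with $F'$ in place of $F$. The next edge chosen cannot be $e$.

This produces an infinite walk in the dual graph that crosses no edge of $T$ and never crosses the same edge twice in succession. The dual graph is finite, so the walk contains a cycle. That cycle is a simple closed curve which avoids $T$ and separates the two ends of each edge it crosses. This is impossible, because $T$ is connected and contains every node. So the robber is caught, and $c(G)\le6$. ∎

## 5. An extension

The proof used only three facts: $H$ is a connected plane graph with positive edge lengths, (1) holds, and every node is touched by some move. It therefore gives a more general statement.

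**Corollary.** *Let $H$ be a finite planar graph with positive edge lengths, and let $V$ be a set of its nodes. Let $G$ join two members of $V$ when their distance in $H$ is at most 1. If $G$ is connected, then $c(G)\le6$.*

*Proof.* Delete the nodes touched by no move. Every walk of length at most 1 with both ends in $V$ survives. So the remaining graph is connected, it satisfies (1), and each of its nodes is still touched by some move. Sections 2–4 now apply. ∎

This covers connected geometric graphs for any norm on $\mathbb R^2$, and connected induced subgraphs of powers of planar graphs.

I do not know whether six is optimal. By the example in [3], the largest cop number of a connected geometric graph lies between 3 and 6.
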